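# Koszul self-duality of framed manifolds by shrinking charts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Malin's theorem that the Fulton–MacPherson module of a framed manifold is Koszul self-dual. The same construction proves the Ching–Salvatore self-duality of the $E_n$-operad, which we do not assume. The duality maps are Pontryagin–Thom collapses onto explicit coordinate charts, and they are equivalences by ordinary Poincaré duality.

## 1. Introduction

Operads and right modules are indexed by nonempty finite sets. Their partial compositions $\circ_a$ land in arity $I\cup_aJ=(I-a)\sqcup J$. Operads are reduced, so we specify them only in arities at least $2$. Spaces are compactly generated and spectra are orthogonal. An *equivalence* is an aritywise weak equivalence. For pointed spaces $A,Y$, let $F(A,Y)$ be the spectrum with $k$th space $\mathrm{Map}_*(A,Y\wedge S^k)$.

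Let $n\ge1$, and let $M$ be a smooth framed $n$-manifold. As in [M1], we assume that $M$ is *tame*: it is the interior of a compact manifold with possibly empty boundary. Let $\mathcal F_n$ be the Fulton–MacPherson operad, $\mathcal F_M$ the right module of configurations in $M$, and $\mathcal F_{M^+}$ its aritywise one-point compactification.

The Koszul dual is $K=F(B(-),S^0)$, where $B$ is the bar construction of Ching and Salvatore, recalled in §2.2. The suspensions are $s_n=S_n\wedge-$ and $s_{(n,n)}=S^n\wedge S_n\wedge-$, where $S_n$ is a model of the coendomorphism operad of $S^n$. These are the definitions used in [M1].

**Theorem.** *There are equivalences of operads*
$$\Sigma^\infty_+\mathcal F_n\xleftarrow{\ \simeq\ }\Sigma^\infty_+WD\xrightarrow{\ \simeq\ }Q\xleftarrow{\ \simeq\ }s_nK(\Sigma^\infty_+\mathcal F_n)$$
*and, for every tame framed $n$-manifold $M$, compatible equivalences of right modules*
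$$\Sigma^\infty_+\mathcal F_M\xleftarrow{\ \simeq\ }\Sigma^\infty_+Z_M\xrightarrow{\ \simeq\ }Q_M\xleftarrow{\ \simeq\ }s_{(n,n)}K(\Sigma^\infty\mathcal F_{M^+}).$$
*The second zigzag is strictly natural for framing-preserving open embeddings.*

Here $WD$ is the Boardman–Vogt construction on the little discs operad. The other intermediate terms are defined below.

### Previous results

Ching and Salvatore [CS] proved the operad statement. Their proof uses a barycentric operad, a restricted little discs operad, and bar–cobar duality for operads of spectra.

The existence of compatible operad and module zigzags is the main theorem of Malin [M1, Theorem 9.1]. His proof takes [CS] as input. It develops Verdier duality for operads of parametrized spectra to treat submanifolds of $\mathbb R^n$. It then reaches general $M$ through Weiss cosheaves valued in a quasicategory of modules.

The simplest later argument that I know is also due to Malin [M2], who notes that Lurie announced a similar strategy. It proves self-duality for a different model of the Koszul dual, the coendomorphism operad of the trivial module, and leaves the comparison with [CS, M1] open. It uses enriched model categories of modules. For general $M$ it again relies on the cosheaf theory of [M1, §8].

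### What is new

The contribution is the proof, together with the explicit, strictly natural zigzags. We work with the original bar construction and treat the operad and all framed manifolds at once. No self-duality theorem is assumed, and no parametrized spectra, cosheaves, model structures or $\infty$-categories are used. Beyond elementary homotopy theory, the inputs are standard facts about configurations and embeddings of discs, the collar theorem, and Poincaré duality.

We construct one operad zigzag that works for every $M$, as the theorem requires. We do not compare it with the particular zigzag of [CS].

### The idea

The bar construction of $\mathcal F_{M^+}$ in arity $I$ is the one-point compactification of a manifold $U_M(I)$. A coordinate chart of this manifold gives, by collapse, a point of the suspended Koszul dual. A configuration of $I$ discs in $M$ gives such a chart: let one point move in each disc.

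This assignment does not respect composition, because operadic composition inserts infinitesimal clusters, while discs insert clusters of positive size. One shrinking homotopy turns the second kind into the first. Running it along the edges of a tree gives a strict operad map.

Several ingredients are borrowed. The description of the $W$-construction as a collar is due to Salvatore [Sa], and its use to turn compositions into open embeddings appears in [M3]. Duality between a configuration space and its compactification underlies [CS]. Collapsing along discs and rescaling are the geometric ideas of [M2], which was inspired by [AF]. Our recursion over trees is modelled on Salvatore's map $WD\to\mathcal F_n$ [Sa].

## 2. The bar constructions are compactified manifolds

### 2.1 Standard facts

Put $V=\mathbb R^n$ and $G=GL_n(\mathbb R)/\mathbb R_{>0}$. The group $G$ acts on the operad $\mathcal F_n$. We use framings to regard the derivative of an embedding at a point as an element of $G$. We need the following standard properties of the compactifications [AS, Mk, Sa, Si].

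**(F1)** The space $\mathcal F_M(I)$ is a manifold with corners whose interior is the configuration space $\mathrm{Conf}_I(M)$. A point $y$ has positions $y_i\in M$, not necessarily distinct. There is a closed boundary face $\partial_A$ for each $A\subseteq I$ with $|A|\ge2$. The faces through a point are the boundary hyperplanes of a corner chart. We call $A$ a *cluster* of $y$ if $y\in\partial_A$.

Likewise, $\mathcal F_n(I)$ is a compact manifold with corners, with faces $\partial_A$ for $A\ne I$. Its interior is $\mathrm{Conf}_I(V)$ modulo translations and positive dilations. We declare $I$ to be a cluster of every point of $\mathcal F_n(I)$.

**(F2)** The composition $\circ_a:\mathcal F_M(I)\times\mathcal F_n(J)\to\mathcal F_M(I\cup_aJ)$ is a homeomorphism onto $\partial_J$. The clusters of $y\circ_az$ are those of $z$, together with those of $y$ with $a$ replaced by $J$. The same holds for composition in $\mathcal F_n$.

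**(F3)** A smooth embedding $f:M'\to M$ of framed $n$-manifolds, not necessarily framing-preserving, induces an open embedding $f_*:\mathcal F_{M'}(I)\to\mathcal F_M(I)$. It preserves clusters, is functorial, and is jointly continuous in $f$ and the configuration. It satisfies
$$f_*(y\circ_az)=f_*y\circ_a(df_{y_a}\cdot z).$$
For a disjoint union, $\prod_l\mathcal F_{M_l}(I_l)$ is an open subset of $\mathcal F_{\sqcup M_l}(\bigsqcup I_l)$.

**(F4)** For $|I|\ge2$, centre, radius and shape give a homeomorphism
$$(c,r,\sigma):\mathcal F_V(I)\cong V\times[0,\infty)\times\mathcal F_n(I).$$
The face $\partial_I$ is $\{r=0\}$, and the other clusters are the proper clusters of $\sigma$.

In (F4) we take $c$ and $r$ to be the centre and radius of the *smallest closed ball containing the positions*. The inverse sends $(c,r,\sigma)$ to the point with shape $\sigma$ and positions $c+r\bar\sigma_i$, where $\bar\sigma\in V^I$ is the macroscopic configuration of $\sigma$, normalized to have centre $0$ and radius $1$. With this choice, $c$ and $r$ depend only on the set of positions. Hence
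$$(c,r,\sigma)\circ_az=(c,r,\sigma\circ_az).\tag{1}$$
Also, $c$ lies in the convex hull of the positions.

### 2.2 Giving clusters a length

Let $U_M(I)$ be the space of pairs $(y,t)$, where $y\in\mathcal F_M(I)$ and $t=(t_A)_{A\subseteq I,\,|A|\ge2}$ satisfies
$$t_A\in[0,\infty),\qquad t_A=0\ \text{ unless $A$ is a cluster of $y$}.$$
Define $U(I)$ in the same way with $y\in\mathcal F_n(I)$, requiring in addition that $t_I>0$.

Composing configurations and keeping the length of each cluster makes $U$ an operad and $U_M$ a right $U$-module. By (F2), each composition $\circ_a$ is a homeomorphism onto the *open* set $\{t_J>0\}$. The projections $U\to\mathcal F_n$ and $U_M\to\mathcal F_M$ respect composition. They are aritywise homotopy equivalences, by linear homotopies of the lengths.

We recall the bar constructions [Ch], in the form used in [CS, M1]. A point of $B(\mathcal F_{n+})(I)$ is a rooted tree with leaves $I$. Its vertices have at least two inputs and are labelled by $\mathcal F_n$. Its internal edges and its root edge have lengths in $[0,\infty]$. An internal edge of length $0$ is contracted by composing labels. The tree is the basepoint if some length is $\infty$ or the root edge has length $0$.

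For $B(\mathcal F_{M^+})(I)$ there is no root edge. The root vertex has at least one input and is labelled by $\mathcal F_{M^+}$, and a tree whose root label is the basepoint is also the basepoint. In both cases, cocomposition cuts the edge whose set of leaves is $J$, and gives the basepoint if there is no such edge.

Given a tree, compose all its labels to get $y$. Let $t_A$ be the length of the edge with set of leaves $A$, or $0$ if there is none. By (F2), this defines continuous bijections from compact spaces to Hausdorff spaces, hence homeomorphisms
$$B(\mathcal F_{n+})(I)\cong U(I)^+,\qquad B(\mathcal F_{M^+})(I)\cong U_M(I)^+.\tag{2}$$
Under (2), cocomposition is the collapse map of the open embedding $\circ_a$.

**Lemma 1.** *There are homeomorphisms $U_M(I)\cong\mathrm{Conf}_I(M)$ and $V\times U(I)\cong\mathrm{Conf}_I(V)$. These spaces are therefore $n|I|$-manifolds whose one-point compactifications are finite pointed CW complexes.*

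*Proof.* In a corner chart, passing from $\mathcal F_M(I)$ to $U_M(I)$ replaces each boundary coordinate $\rho_A\in[0,\infty)$ by
$$\{(\rho_A,t_A)\in[0,\infty)^2:\rho_At_A=0\}.$$
This is a line with coordinate $t_A-\rho_A$.

List the subsets indexing faces as $A_1,\dots,A_m$. Let $N_j\subseteq U_M(I)$ be the open set where no $A_k$ with $k>j$ is a cluster. The subset $\{t_{A_j}=0\}$ of $N_j$ is a topological manifold with boundary, and its interior is $N_{j-1}$. The space $N_j$ is obtained from it by attaching an open collar with coordinate $t_{A_j}$. The collar theorem [Br] gives $N_j\cong N_{j-1}$. Thus $U_M(I)=N_m\cong N_0=\mathrm{Conf}_I(M)$.

The same argument gives $U(I)\cong(0,\infty)\times\operatorname{int}\mathcal F_n(I)$, and hence the second homeomorphism.

Finally, triangulate a compact manifold $\bar M$ with interior $M$. Then $\mathrm{Conf}_I(M)^+$ is the quotient of the compact polyhedron $\bar M^I$ by a subpolyhedron, the union of its boundary and its diagonals. ∎

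## 3. Charts and collapse

Let $\mathbb D\subset V$ be the open unit ball, with its standard framing. Write $S^n=\mathbb D^+$ and $S^{nI}=(\mathbb D^I)^+$.

### 3.1 The operad of charts

A *chart* is a topological open embedding $x:\mathbb D^I\to U_M(I)$. Let $X_M(I)$ be the space of charts, with the compact-open topology, and put $X=X_{\mathbb D}$. In arity one, $U_{\mathbb D}$ is $\mathbb D$, so there is an identity chart $\iota\in X(\{*\})$.

For $|I|\ge2$, composition identifies $\mathbb D\times U(I)$ with the open subset $\{t_I>0\}$ of $U_{\mathbb D}(I)$. Let $P(I)\subset X(I)$ consist of the charts
$$p=(p',p''):\mathbb D^I\to\mathbb D\times U(I)\qquad\text{with }p'(0)=0.$$
For $x\in X_M(I)$ and $p\in P(J)$, define $x\circ_ap$ to be the composite of open embeddings
$$\mathbb D^{I-a}\times\mathbb D^J\xrightarrow{1\times p}\mathbb D^I\times U(J)\xrightarrow{x\times1}U_M(I)\times U(J)\xrightarrow{\circ_a}U_M(I\cup_aJ).\tag{3}$$
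Explicitly, $(x\circ_ap)(v,w)=x(v,p'(w))\circ_ap''(w)$. In particular,
$$(x\circ_ap)(0)=x(0)\circ_ap''(0),\qquad \iota\circ p=p.\tag{4}$$

If $x\in P(I)$, then $x\circ_ap\in P(I\cup_aJ)$. The associativity laws for (3) follow from those of $U$ and $U_M$ by substitution. So $P$ is an operad and $X_M$ is a right $P$-module. By (4), evaluating at $0$ and forgetting lengths gives compatible maps
$$\varepsilon:P\to\mathcal F_n,\qquad\varepsilon:X_M\to\mathcal F_M.$$

### 3.2 The suspended Koszul duals

Define
$$Q(I)=F(S^n\wedge U(I)^+,S^{nI}),\qquad Q_M(I)=F(U_M(I)^+,S^{nI}).$$
For $\alpha\in Q_M(I)$ and $\beta\in Q(J)$, define $\alpha\circ_a\beta$, with spectrum coordinates suppressed, as
$$U_M(I\cup_aJ)^+\to U_M(I)^+\wedge U(J)^+\xrightarrow{\alpha\wedge1}S^{nI}\wedge U(J)^+\xrightarrow{1\wedge\beta}S^{n(I-a)}\wedge S^{nJ}.\tag{5}$$
The same formula makes $Q$ an operad, and $Q_M$ is a right $Q$-module. Taking collapse maps turns (3) into (5). So collapse defines compatible maps
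$$\kappa:\Sigma^\infty_+P\to Q,\qquad\kappa:\Sigma^\infty_+X_M\to Q_M.$$
Continuity of the collapse in the chart is checked in the proof of Lemma 3.

**Lemma 2.** *There are compatible equivalences*
$$s_nK(\Sigma^\infty_+\mathcal F_n)\to Q,\qquad s_{(n,n)}K(\Sigma^\infty\mathcal F_{M^+})\to Q_M.$$

*Proof.* We use a variant of the sphere operad of [AK]. Let $R(I)\subset V^I$ consist of the tuples $w$ with $\min_iw_i=0$ in each of the $n$ coordinates. Define $w\circ_aw'$ by replacing the entry $w_a$ with $(w_a+w'_j)_{j\in J}$. This makes $R$ an operad whose compositions are homeomorphisms. Put $S_n(I)=R(I)^+$, a sphere of dimension $n|I|-n$.

Fix a homeomorphism $V\cong\mathbb D$. The maps $(v,w)\mapsto(v+w_i)_i$ give homeomorphisms $S^n\wedge S_n(I)\cong S^{nI}$. Their adjoints form an equivalence from the operad $\Sigma^\infty S_n$ to the coendomorphism operad $F(S^n,S^{nI})$. So $S_n$ is a model of that operad.

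Using (2), define the two maps of the lemma by
$$w\wedge\alpha\mapsto\big[v\wedge b\mapsto(v+w_i)_i\wedge\alpha(b)\big],\qquad v\wedge w\wedge\alpha\mapsto\big[b\mapsto(v+w_i)_i\wedge\alpha(b)\big].$$
Substitution in (5) shows that they respect composition.

For any $A$, the map $S^m\wedge F(A,S^0)\to F(A,S^m)$ is the canonical stable equivalence from the $m$-fold suspension of an orthogonal spectrum to its $m$-fold shift. Our second map has this form. Our first is the $(\Sigma^n,\Omega^n)$-adjoint of a map of this form. So both are equivalences. ∎

### 3.3 When collapse is an equivalence

The next lemma is a form of Atiyah duality [At].

**Lemma 3.** *Let $N$ be a topological $d$-manifold without boundary such that $N^+$ is a finite pointed CW complex. Let $\phi_z:\mathbb R^d\to N$, for $z\in Z$, be a continuous family of open embeddings. If the map $e:Z\to N$ given by $e(z)=\phi_z(0)$ is a weak equivalence, then collapse gives an equivalence*
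$$\Sigma^\infty_+Z\to F(N^+,S^d).$$

*Proof.* The map $(z,v)\mapsto(z,\phi_z(v))$ is open. Indeed, the image under $\phi_z$ of a small sphere about $v$ has degree $\pm1$ about $\phi_z(v)$, and this degree is unchanged by small changes of $z$ and of the target point. Also, the image of $Z\times C$ is closed in $Z\times N^+$ for each compact $C\subset\mathbb R^d$. So the collapse $\kappa:Z\times N^+\to S^d$ is continuous. This does not use the hypothesis on $e$.

The set $\kappa^{-1}(0)$ is the graph $\Gamma$ of $e$. The generator of $H^d(S^d,S^d-0)$ therefore pulls back to a class in
$$H^d\big(Z\times N^+,\,(Z\times N^+)-\Gamma\big).$$
Since $\phi_z$ is an open embedding, this class restricts to a generator of $H^d(N^+,N^+-e(z))$ for every $z$.

The displayed pair is the pullback along $e$ of the bundle pair $(N\times N^+,(N\times N^+)-\Delta)$ over $N$. As $e$ is a weak equivalence, our class is pulled back from a class $\omega$ on that pair. The class $\omega$ is a generator on every fibre, so it is an orientation class of $N$.

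Since $N^+$ is finite, $H_kF(N^+,S^d)\cong\widetilde H^{d-k}(N^+)=H^{d-k}_c(N)$. Under this identification, the map of the lemma induces on integral homology, up to sign, the composite
$$H_k(Z)\xrightarrow{e_*}H_k(N)\xrightarrow{\text{slant with }\omega}H_c^{d-k}(N).$$
The second arrow is the Poincaré duality isomorphism [Sp, Chapter 6]. Both spectra are bounded below, so a homology isomorphism between them is an equivalence. ∎

By Lemmas 1–3, it remains to find an operad mapping to $P$ and a module mapping compatibly to $X_M$, such that both composites with $\varepsilon$ are equivalences.

## 4. Constructing the charts

### 4.1 Discs act on charts

Let $E_M(L)$ be the space of all smooth embeddings $L\times\mathbb D\to M$, with the weak $C^\infty$ topology. For $|L|\ge2$, let $D(L)\subset E_{\mathbb D}(L)$ consist of those whose components have the form $v\mapsto b+\rho v$ with $\rho>0$. Thus $D$ is the little discs operad and $E_M$ is a right $D$-module. Recording centres, and derivatives at the centres, gives the standard weak equivalences
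$$D(L)\simeq\mathrm{Conf}_L(V),\qquad E_M(L)\simeq\mathrm{Conf}_L(M)\times G^L.\tag{6}$$

An embedded disc need not respect the framing of $M$, so we carry its derivative along. Put $\widetilde U_M(I)=U_M(I)\times G^I$. This is a right $U$-module by
$$(u,g)\circ_au'=(u\circ_ag_au',\,g'),$$
where $g'_i=g_i$ for $i\in I-a$ and $g'_j=g_a$ for $j\in J$. Let
$$\widetilde X_M(I)=X_M(I)\times\mathrm{Map}(\mathbb D^I,G^I)$$
be the space of maps $\mathbb D^I\to\widetilde U_M(I)$ whose first component is a chart.

Formula (3), with $\widetilde U_M$ in place of $U_M$, makes $\widetilde X_M$ a right $P$-module. The first component of a composite is again a chart, because it differs from (3) only by the homeomorphism $(v,u')\mapsto(v,g_a(v)u')$ of $\mathbb D^I\times U(J)$. The submodule where $g\equiv1$ is $X_M$.

For $f\in E_M(L)$, define
$$f_*:\prod_{l\in L}U_{\mathbb D}(I_l)\to\widetilde U_M\Big(\bigsqcup_lI_l\Big)$$
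by pushing the configurations forward, keeping the lengths, and recording $df$ at each position. By (F3), this map commutes with the right $U$-actions, and its first component is an open embedding. For charts $x_l\in X(I_l)$, set
$$f\cdot(x_l)_l=f_*\circ\prod_lx_l\ \in\ \widetilde X_M\Big(\bigsqcup_lI_l\Big).$$
If $d\in D(L)$, its derivatives are trivial in $G$, so $d\cdot(x_l)_l$ lies in $X$. Functoriality and $U$-linearity of $f_*$ give
$$(f\circ_ld)\cdot(\dots,(x_k)_k,\dots)=f\cdot(\dots,d\cdot(x_k)_k,\dots),\tag{7}$$
$$f\cdot(\dots,x_l\circ_ap,\dots)=\big(f\cdot(\dots,x_l,\dots)\big)\circ_ap.\tag{8}$$

### 4.2 Shrinking

**Lemma 4.** *For $|I|\ge2$ there is a homotopy $H_s:X(I)\to X(I)$, $s\in[0,1]$, natural in bijections of $I$, such that*
$$H_0=\mathrm{id},\qquad H_1(X(I))\subseteq P(I),\qquad H_s(x\circ_ap)=H_s(x)\circ_ap\quad\text{for }p\in P(J).$$

*Proof.* By (F4), a point of $U_V(I)$ consists of $c$, $\sigma$, the lengths $t_A$ for $A\ne I$, and a pair $(r,t_I)\in[0,\infty)^2$ with $rt_I=0$. That pair is equivalent to the single real coordinate
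$$\lambda=t_I-r.$$
Let $h_s$ be the homeomorphism of $U_V(I)$ that adds $s$ to $\lambda$ and fixes the other coordinates. It shrinks a configuration towards its centre at unit speed. Once the radius reaches zero, it increases $t_I$ instead. By (1), $h_s$ commutes with the right $U$-action.

Since $\mathbb D$ is convex, $h_s$ restricts to an open embedding of $U_{\mathbb D}(I)$ into itself. On $U_{\mathbb D}(I)$ we have $r<1$, so $\lambda>-1$. Hence $h_1$ carries $U_{\mathbb D}(I)$ into $\{t_I>0\}=\mathbb D\times U(I)$.

Now shrink and recentre. Put
$$H_s(x)=\delta_*\circ h_s\circ x,\qquad\text{where}\quad\delta(v)=\frac{v-s\,c(x(0))}{1+s}.$$
The map $\delta$ embeds $\mathbb D$ in itself, so $H_s(x)$ is a chart. Clearly $H_0(x)=x$. The chart $H_1(x)$ lands in $\{t_I>0\}$, and its value at $0$ has centre $0$. So it lies in $P(I)$.

Finally, (1) and (4) give $c((x\circ_ap)(0))=c(x(0))$. Thus $x$ and $x\circ_ap$ determine the same $\delta$. Both $\delta_*$ and $h_s$ commute with the right $U$-action, which proves the last identity. ∎

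### 4.3 Shrinking along a tree

We recall the Boardman–Vogt construction [BV]. A point of $WD(I)$ is a rooted tree with leaves $I$. Its vertices have at least two inputs and are labelled by $D$, and its internal edges have lengths in $[0,1]$. Edges of length $0$ are contracted by composing labels. Operadic composition grafts trees along a new edge of length $1$.

The right $WD$-module $WE_M$ is defined in the same way, except that the root vertex is labelled by $E_M$ and may have a single input. Scaling all lengths to $0$ deformation retracts $WD(I)$ and $WE_M(I)$ onto their subspaces $D(I)$ and $E_M(I)$ of one-vertex trees.

Let $T$ be a tree of either kind, whose root vertex has label $f$ and set of inputs $L$. Define recursively
$$\langle T\rangle=f\cdot(x_l)_{l\in L},\qquad x_l=\begin{cases}\iota&\text{if $l$ is a leaf},\\ H_s\langle T_l\rangle&\text{if $l$ is an edge of length $s$ carrying the subtree $T_l$}.\end{cases}\tag{9}$$
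By $H_0=\mathrm{id}$ and (7), contracting an edge of length $0$ does not change $\langle T\rangle$. So (9) defines continuous maps $WD(I)\to X(I)$ and $WE_M(I)\to\widetilde X_M(I)$, natural in bijections of $I$. For $T\in WD(I)$, put
$$\theta(T)=H_1\langle T\rangle\in P(I).$$

**Lemma 5.** *The map $\theta:WD\to P$ is an operad map, and $\langle-\rangle:WE_M\to\widetilde X_M$ is a compatible module map. The composite $\varepsilon\theta:WD\to\mathcal F_n$ is an equivalence.*

*Proof.* We show that, for $T$ of either kind and $T'\in WD(J)$,
$$\langle T\circ_aT'\rangle=\langle T\rangle\circ_a\theta(T').\tag{10}$$
Use induction on the distance from the leaf $a$ to the root vertex.

If $a$ is an input of the root vertex, grafting replaces $x_a=\iota$ in (9) by $H_1\langle T'\rangle=\iota\circ\theta(T')$. Otherwise $a$ is a leaf of some $T_l$. By induction and Lemma 4, grafting then replaces $x_l$ by
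$$H_s\big(\langle T_l\rangle\circ_a\theta(T')\big)=x_l\circ_a\theta(T').$$
In both cases, (8) gives (10).

For $T\in WE_M(I)$, identity (10) is the module assertion. For $T\in WD(I)$, applying $H_1$ to (10) gives $\theta(T\circ_aT')=\theta(T)\circ_a\theta(T')$.

Neither $h_s$ nor $\delta_*$ changes the shape of a configuration. So $\varepsilon\theta$ sends a one-vertex tree $d\in D(I)$ to the shape of its configuration of centres. This map $D(I)\to\mathcal F_n(I)$ is a weak equivalence by (6) and (F1). ∎

### 4.4 Removing the derivatives

Let $Z_M(I)$ be the space of pairs $(T,\gamma)$, where $T\in WE_M(I)$ and $\gamma:[0,1]\to\widetilde X_M(I)$ is a path from $\langle T\rangle$ to a point of $X_M(I)$. By Lemma 5, the formula
$$(T,\gamma)\circ_aT'=\big(T\circ_aT',\ \gamma(-)\circ_a\theta(T')\big)$$
makes $Z_M$ a right $WD$-module. The endpoint map
$$\theta_M:Z_M\to X_M,\qquad(T,\gamma)\mapsto\gamma(1),$$
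is a module map compatible with $\theta$.

**Lemma 6.** *The composite $\varepsilon\theta_M:Z_M\to\mathcal F_M$ is an equivalence.*

*Proof.* Consider the diagram
$$\begin{array}{ccccc}
Z_M(I)&\xrightarrow{\ \theta_M\ }&X_M(I)&\xrightarrow{\ \varepsilon\ }&\mathcal F_M(I)\\
\downarrow&&\downarrow&&\downarrow\\
WE_M(I)&\xrightarrow{\ \langle-\rangle\ }&X_M(I)\times\mathrm{Map}(\mathbb D^I,G^I)&\xrightarrow{\ \varepsilon\times\mathrm{ev}_0\ }&\mathcal F_M(I)\times G^I.
\end{array}$$
The middle and right vertical maps are the inclusions at $g=1$. The left square, with the homotopy given by $\gamma$, is a homotopy pullback by definition. The right square is a homotopy pullback because $\mathrm{ev}_0$ is a homotopy equivalence.

On one-vertex trees, the bottom composite records the centres of the discs and the derivatives there. It is therefore a weak equivalence, by (6) and (F1). Hence so is the top composite. ∎

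## 5. Proof of the theorem

We have constructed maps of operads and compatible maps of right modules
$$\Sigma^\infty_+\mathcal F_n\xleftarrow{\ \varepsilon\theta\ }\Sigma^\infty_+WD\xrightarrow{\ \kappa\theta\ }Q\longleftarrow s_nK(\Sigma^\infty_+\mathcal F_n),$$
$$\Sigma^\infty_+\mathcal F_M\xleftarrow{\ \varepsilon\theta_M\ }\Sigma^\infty_+Z_M\xrightarrow{\ \kappa\theta_M\ }Q_M\longleftarrow s_{(n,n)}K(\Sigma^\infty\mathcal F_{M^+}).$$
The left arrows are equivalences by Lemmas 5 and 6. The right arrows are equivalences by Lemma 2.

For the middle arrows, apply Lemma 3 to the family of charts $\theta$ of $N=\mathbb D\times U(I)$, and to the family $\theta_M$ of $N=U_M(I)$. By Lemma 1, these are manifolds whose compactifications are finite complexes. Their projections to $\mathcal F_n(I)$ and $\mathcal F_M(I)$ are homotopy equivalences. Evaluation at $0$ followed by the projection is $\varepsilon\theta$, respectively $\varepsilon\theta_M$. So evaluation at $0$ is a weak equivalence, and Lemma 3 shows that the middle arrows are equivalences.

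Finally, a framing-preserving open embedding $M\to M'$ induces open embeddings $U_M(I)\to U_{M'}(I)$ that form a map of modules. It acts on $E_M$, $X_M$, $\widetilde X_M$ and $Z_M$ by postcomposition. It acts on $Q_M$ and $K(\Sigma^\infty\mathcal F_{M^+})$ by precomposition with collapse. These actions commute with (9), since the shrinking takes place inside $\mathbb D$ and $M$ enters only through the root label. They commute with $\varepsilon$, $\kappa$ and the maps of Lemma 2 by the definitions of those maps. This proves strict naturality. ∎
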